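\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\def\Ra{{\rm Ra}}
\def\Pr{{\rm Pr}}
\def\Nu{{\rm Nu}}
\def\MP{{\rm MP}}

\title{The double logarithm in Rayleigh-B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study upper bounds on the Nusselt number $\Nu$ for convection between no-slip plates at large Rayleigh number $\Ra$. At infinite Prandtl number the existing proofs rest on four facts: the Stokes equation, the maximum principle, the constancy of the mean heat flux, and the balance of thermal dissipation. We show that the best bound these facts imply is $\Nu\lesssim\Ra^{1/3}(\ln\ln\Ra)^{1/6}$. This improves the bound of Otto and Seis, and it shows that Malkus' bound $\Nu\lesssim\Ra^{1/3}$ cannot be derived from them. In particular, the proof of Malkus' bound given by Chanillo and Malchiodi has a gap that cannot be closed with the same ingredients; we give a counterexample to its key estimate. By another method, which follows streamlines, we prove $\Nu\lesssim\Ra^{1/3}+(\Ra/\Pr)^{1/2}$, with no logarithm, for all steady two-dimensional solutions at every Prandtl number $\Pr$.
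\end{abstract}

\tableofcontents

\section{Introduction}

A fluid layer heated from below is modeled by the Boussinesq equations
\begin{equation}\label{RB}
\begin{gathered}
\partial_tT+u\cdot\nabla T=\Delta T,\qquad \nabla\cdot u=0,\\
\Pr^{-1}(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p=\Ra\,Te_z
\end{gathered}
\end{equation}
for $x=(y,z)\in\R^{d-1}\times(0,1)$. The velocity $u$ vanishes on both plates, the temperature $T$ equals $1$ at $z=0$ and $0$ at $z=1$, and all fields are periodic in $y$. We write $w=u\cdot e_z$. The Nusselt number $\Nu$ is the upper long-time average of the spatial mean of the heat flux $wT-\partial_zT$. We take $\Pr=\infty$ unless stated otherwise.

Malkus \cite{Ma} argued that the thermal boundary layers are marginally stable. Their thickness is then $\Ra^{-1/3}$, so that $\Nu\sim\Ra^{1/3}$. Howard \cite{Ho} proved $\Nu\lesssim\Ra^{1/2}$, and Chan \cite{Ch} reached the exponent $\frac13$ by formal asymptotics.

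Two methods have given this exponent rigorously, up to logarithms. Constantin and Doering \cite{CD} used the maximum principle and obtained $\Ra^{1/3}(\ln\Ra)^{2/3}$. The background field method \cite{DC} gave $\Ra^{1/3}(\ln\Ra)^{1/3}$ in the work of Doering, Otto and Reznikoff \cite{DOR}. Otto and Seis \cite{OS} lowered the latter to $\Ra^{1/3}(\ln\Ra)^{1/15}$, and by combining both methods they proved
\begin{equation}\label{OS}
\Nu\lesssim\Ra^{1/3}(\ln\ln\Ra)^{1/3}.
\end{equation}
Nobili and Otto \cite{NO} then showed that the background field method alone cannot improve on the factor $(\ln\Ra)^{1/15}$. More recently, Chanillo and Malchiodi \cite{CM} stated the bound $\Nu\lesssim\Ra^{1/3}$.

We ask of the combined method what Nobili and Otto asked of the background field method.
\begin{itemize}
\item What is the best bound $\Nu_{\MP}$ that it can give?
\item Do solutions obey a better one?
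\end{itemize}
Our main result answers the first question.

\begin{theorem*}
For $\Ra\gg1$ and aspect ratio at least one,
\[
\Nu\le\Nu_{\MP}\sim\Ra^{1/3}(\ln\ln\Ra)^{1/6}.
\]
\end{theorem*}

The full statement is Theorem \ref{T1}. The argument of \cite{CM} stays within the combined method, so it cannot be correct. Section \ref{reduced} exhibits the estimate that fails. As far as we know, (\ref{OS}) was therefore the best established bound, and the theorem improves it.

For steady two-dimensional solutions the answer to the second question is yes, by Theorem \ref{T2}. For time-dependent or three-dimensional solutions we neither prove nor disprove $\Nu\lesssim\Ra^{1/3}$. We regard that question as open.

\subsection{The maximum principle method and main results}

Put $H=\Ra^{1/3}$ and rescale $x\to Hx$, $t\to H^2t$, $u\to u/H$. This removes $\Ra$ from (\ref{RB}). The layer now has height $H$, we call its horizontal period $L$, and the heat flux becomes $N=\Nu/H$.

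Let $T$ be a random smooth periodic field, and let $\langle\cdot\rangle$ be the expectation of the horizontal average. Define $w$ by the Stokes relation
\begin{equation}\tag{S}
\Delta^2w=-\Delta_yT,\qquad w=\partial_zw=0\quad\mbox{for }z\in\{0,H\}.
\end{equation}
We call $T$ \emph{admissible with flux $N$} if
\begin{gather}
0\le T\le1,\qquad T|_{z=0}=1,\qquad T|_{z=H}=0,\tag{M}\\
\langle wT-\partial_zT\rangle=N\quad\mbox{for all }z\in[0,H],\tag{F}\\
\int_0^H\langle|\nabla T|^2\rangle\,dz=N.\tag{D}
\end{gather}
Let $N_{\MP}$ be the supremum of these fluxes, and let $\Nu_{\MP}=HN_{\MP}$.

The time averages of a solution have limit points, which are stationary measures and satisfy (M), (F), (D); see \cite{OS,NO} for these identities. Hence $\Nu\le\Nu_{\MP}$. For a background profile $\tau(z)$ with $\tau(0)=1$, $\tau(H)=0$ and $\theta=T-\tau$, (F) and (D) give
\[
N=\int_0^H(\tau')^2dz-\int_0^H\langle2\tau'w\theta+|\nabla\theta|^2\rangle\,dz.
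\]
So the background field method is included. The proofs in \cite{CD,DOR,OS,CM} use no other property of solutions.

\begin{theorem}\label{T1}
Let $d\ge2$ and $H\gg1$. For every $L$ we have $N_{\MP}\lesssim(\ln\ln H)^{1/6}$. If $L\ge H$, there is an admissible field with flux
\[
N\gtrsim(\ln\ln H)^{1/6}.
\]
It is deterministic and depends only on $z$ and one horizontal variable.
\end{theorem}

\begin{theorem}\label{T2}
Let $d=2$, $0<\Pr\le\infty$ and $\Ra\gg1$. Every smooth steady solution of (\ref{RB}), of any period, satisfies
\[
\Nu\lesssim\Ra^{1/3}+(\Ra/\Pr)^{1/2}.
\]
\end{theorem}

The field in Theorem \ref{T1} is not claimed to solve the temperature equation. It is steady and two-dimensional, so Theorem \ref{T2} lies beyond the combined method. Steady states of this kind have been computed to very large $\Ra$ in \cite{WGD}. At finite $\Pr$, Choffrut, Nobili and Otto \cite{CNO} proved the bound of Theorem \ref{T2} with $\Ra\ln\Ra$ in place of $\Ra$, for general solutions.

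Here is the heuristic picture behind Theorem \ref{T1}. Each octave of heights can make a contribution of order one to $\partial_z^2w$ at the plate. These contributions are orthogonal, so $K$ octaves give $w\sim\sqrt Kz^2$ and a flux $N\sim K^{1/6}$. But such an octave at height $z$ carries a flux $z^2$, which by (F) has to be cancelled. A long wave can do this: it takes up flux over many octaves and returns it with the opposite sign lower down. Since $\ln H$ octaves are available, one can afford $z^2\sim\ln H$, that is, $K\sim\ln\ln H$. The maximum principle limits the reach of each wave, so we pass the flux down a chain of waves, with summable losses.

Several ideas come from earlier work. The upper bound uses the weight $1/z$ of \cite{DOR} and refines the frequency splitting of \cite{OS}. Long waves that vary slowly in $\ln z$, with support of length proportional to $\ln z$, appear in \cite{NO} as test functions with no constraint on their amplitude. The narrow cells that we use in the bulk follow Busse \cite{Bu} and Chan \cite{Ch}. Test functions adapted to streamlines are familiar from cellular flows \cite{FP}.

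Section \ref{S2} treats the maximum principle alone and states six lemmas. Section \ref{S3} deduces the theorems from them, and Section \ref{S4} proves the lemmas.

\section{Admissible fields}\label{S2}

\subsection{The maximum principle alone}\label{reduced}

For $k_0>0$ and $K\ge1$ set
\begin{equation}\label{lac}
k_j=5^jk_0,\qquad \Sigma(y)=\sum_{j=0}^{K-1}\cos k_jy,\qquad B(y)=\sin\frac{\Sigma(y)}{\sqrt K}.
\end{equation}
Let $\mathcal P_z$ be the horizontal Poisson kernel, with symbol $e^{-z|k|}$.

\begin{proposition}\label{P1}
(i) The function $B$ has mean zero, $|B^{(i)}|\lesssim_ik_{K-1}^i$, and $\langle B\Sigma\rangle\ge\frac38\sqrt K$.

(ii) Let $L=H\gg1$. There is a field $\theta$ with $|\theta|\le1$ and mean zero on every horizontal plane such that
\begin{equation}\label{cm}
\Big|\Big\langle\theta(\cdot,1)\int_4^{H/2}z\,\Delta_y\mathcal P_z*\theta(\cdot,z)\,dz\Big\rangle\Big|\gtrsim(\ln H)^{1/2}.
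\end{equation}
\end{proposition}

Proposition 3.2 of \cite{CM} bounds the left-hand side of (\ref{cm}) independently of $H$, using only the sup norm of $\theta$. (We follow the numbering of the arXiv version.) It is deduced from Proposition 2.3 there, a variant of an estimate of Coifman and Meyer in which one function may change with the scale. Our example uses exactly this freedom, by placing a different frequency at each height. It does not satisfy (F) or (D). Theorem \ref{T1} shows that imposing them does not restore the bound.

\subsection{Statement of lemmas}

The first lemma concerns one Fourier mode of (S) and gives the upper bound.

\begin{lemma}\label{L1}
Let $k>0$, $(\partial_z^2-k^2)^2W=k^2\Theta$ on $[0,H]$, and $W=W'=0$ at both ends. For a universal $c>0$ and all $0<\gamma\le k$,
\begin{gather}
|W''(0)|^2\le4k^2\,{\rm Re}\int_0^H\frac{\overline W\Theta}{z}\,dz,\label{1a}\\
\int_0^He^{-c\gamma z}\big(|W''|^2+k^2|W'|^2+k^4|W|^2\big)dz\lesssim\int_0^He^{-c\gamma z}|\Theta|^2dz,\label{1b}\\
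|W''(0)|^2+k^{-2}\sup_{z\le\min\{1/k,H\}}|W'''|^2\lesssim k\int_0^He^{-ckz}|\Theta|^2dz.\label{1c}
\end{gather}
\end{lemma}

The next three lemmas build the admissible field. Let $L\ge H$ and $y\in\R$. Put $S=\frac12\ln H$, and choose $Z\in[\sqrt S,2\sqrt S]$ with $1/Z\in\frac{2\pi}L\mathbb N$. Let $K$ be the largest integer with $5^K\le\sqrt Z$, and take $k_0=1/Z$ in (\ref{lac}). Thus $K\sim\ln\ln H$ and $k_j\le Z^{-1/2}$. The flux will be
\[
N=\eta^{2/3}K^{1/6},
\]
where $\eta$ is a small universal constant, fixed in Lemma \ref{L3}. Implicit constants in Lemmas \ref{L2} and \ref{L3} do not depend on $\eta$, and $H$ is large depending on $\eta$.

Fix a smooth $\omega:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Fix a smooth nonincreasing $\varphi$ on $[0,\infty)$ that equals $1$ on $[0,\frac18]$ and $0$ on $[1,\infty)$, with $\int\varphi=\frac12$ and $\int\varphi^2\le\frac25$. A mollified linear ramp from $\frac17$ to $\frac67$ will do. The convective flux we aim for is
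\[
f^\star(z)=N\big(1-\varphi(Nz)\big).
\]

A \emph{pair} is a smooth $L$-periodic $(w,\theta)$ on $\{0\le z\le H/2\}$, with horizontal mean zero, such that $\Delta^2w=-\partial_y^2\theta$ and $w=\partial_zw=0$ at $z=0$. It is \emph{$\varepsilon$-small} if $\theta=0$ for $z\le\frac1{8N}$ and $|\theta|+z|\nabla\theta|\le\varepsilon$. In that case $\int\langle|\nabla\theta|^2\rangle dz\le8\varepsilon^2N$.

\begin{lemma}[Boundary layer]\label{L2}
There is a $C\eta$-small pair, even and $2\pi Z$-periodic in $y$ and supported in $z\le2Z$, such that $r:=f^\star-\langle w\theta\rangle$ satisfies
\[
|r|+z|r'|\lesssim\eta^2z^2.
\]
\end{lemma}

Note that $r=0$ for $z\le\frac1{8N}$ and $r=N$ for $z\ge2Z$.

\begin{lemma}[Long waves]\label{L3}
If $\eta$ is small, there is a $\frac1{100}$-small pair, built from finitely many modes $\cos ly$ with $0<l<1/Z$ and supported in $z\le H/8$, with the following property. The remaining flux $q:=r-\langle w\theta\rangle$ vanishes for $z\le Ze^{\sqrt S}$, is nonnegative, and has a smooth square root with $|(z\partial_z)^i\sqrt q|\lesssim_i\sqrt N$.
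\end{lemma}

\begin{lemma}[Bulk]\label{L4}
Let $h(z)=H^{-1}(1-\omega(8z/H))$. There are pairs depending continuously on $|\lambda|\le\frac1{10}$ and $0\le\alpha\le\sqrt N$, odd in $y$, vanishing for $z\le1$ and independent of $z$ for $z\ge H/4$, such that
\[
\sup|\theta|=o(1),\qquad\int_0^{H/2}\langle|\nabla\theta|^2\rangle dz=\alpha^2+o(N),\qquad\langle w\theta\rangle=q+\lambda h+e.
\]
Here $\|e\|_{L^1}+\|e\|_{L^\infty}=o(1)$, and the errors are uniform in $\lambda,\alpha$.
\end{lemma}

The last two lemmas concern steady planar flows.

\begin{lemma}\label{L5}
Let $d=2$ and $H\ge8$. Let $\psi$ be smooth and $L$-periodic, with $\psi=\partial_z\psi=0$ at $z=0$, and with $\psi$ constant and $\partial_z\psi=0$ at $z=H$. Suppose that
\[
\Delta^2\psi=\partial_yF+\nabla^2:Q,\qquad|F|\le1,\qquad\int_0^H\frac{\langle|Q|\rangle}{z^2}\,dz\le1,
\]
with $F,Q$ smooth and periodic. Then there are periodic $\psi^\sharp,\psi^\flat$ and $\mu=\mu(y)\ge0$ with $\psi=\psi^\sharp+\psi^\flat$, $\psi^\sharp|_{z=0}=0$ and $\int_0^L\mu\lesssim L$, such that for $V(y):=(\psi^\sharp(y,1),\psi^\sharp(y,2))$:
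\begin{itemize}
\item[(a)] $\int_0^L\int_0^2|\nabla\psi^\flat|\,dz\,dy\lesssim L$.
\item[(b)] On each unit interval $J$, $\ \sup_{J\times[0,2]}|\nabla\psi^\sharp|\lesssim1+\int_J\mu+\sup_J|V|$.
\item[(c)] $V=V_1+V_2$, where $|V_2'|\le\mu$ and, on each interval $J$ with $|J|\ge1$, $V_1$ is within $C|J|$ of an affine function.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L6}
Let $V$ be as in Lemma \ref{L5} and $L\ge2+2\sup|V|$. There are a universal $C_1\ge1$ and a periodic Lipschitz function $\widetilde V$ with
\[
|V-\widetilde V|\le\tfrac1{100}|V|+C_1,\qquad\int_0^L|\widetilde V'|\,dy\lesssim L.
\]
\end{lemma}

\subsection{Proof of Proposition \ref{P1}}

A shift by $\pi/k_0$ changes the sign of $\Sigma$, so $B$ has mean zero. The derivative bounds follow from $|\Sigma^{(i)}|\lesssim k_{K-1}^i$ for $i\ge1$. A sum of four terms $\pm k_j$ vanishes only if they cancel in pairs. Hence $\langle\Sigma^2\rangle=K/2$ and $\langle\Sigma^4\rangle\le\frac34K^2$. Since $x\sin x\ge x^2-x^4/6$, we get $\langle B\Sigma\rangle\ge(\frac12-\frac18)\sqrt K$.

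For (ii) take $k_0=2\pi/H$ and the largest $K$ with $k_{K-1}\le\frac14$, so that $K\sim\ln H$. Put $\theta=B(y_1)$ for $z\le1$, $\theta=\cos k_jy_1$ for $1/k_j<z<2/k_j$, and $\theta=0$ elsewhere. The integral in (\ref{cm}) equals $-\Sigma(y_1)\int_1^2\zeta e^{-\zeta}d\zeta$, and (i) applies.\qed

\section{Proof of the main theorems}\label{S3}

\subsection{Theorem \ref{T1}: the upper bound}

We may assume $N\ge2$. Let $\theta$ be $T$ minus its horizontal mean, so that $|\theta|\le1$. Set
\[
\delta=\frac2N,\qquad A^2=\delta^{-5}\int_0^\delta\langle w^2\rangle dz,\qquad I=\int_0^H\frac{\langle w\theta\rangle}z\,dz.
\]
Integrating (F) over $(0,\delta)$ gives $2\le\delta^3A+1$, that is,
\begin{equation}\label{NA}
N^3\le8A.
\end{equation}
By Hardy's inequality and (D), the part of $I$ below $\delta$ is $\lesssim\delta^{5/2}AN^{1/2}\lesssim A$. By (F), an integration by parts and (M), the rest is at most $N\ln(H/\delta)+1/\delta$. Thus
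\begin{equation}\label{I}
I\lesssim A+N\ln(HN).
\end{equation}

Let $w_k,\theta_k$ be the horizontal Fourier coefficients. At every height, $\sum_k|\theta_k|^2\le1$. By (\ref{1b}) with $\gamma=1/\delta$, the modes $|k|>1/\delta$ contribute $O(1)$ to $A^2$.

For $|k|\le1/\delta$ write $w_k(z)=\frac12z^2b_k+O(z^3\sup_{[0,\delta]}|w_k'''|)$, where $b_k=w_k''(0)$. By (\ref{1c}), the remainders contribute at most
\[
C\int_0^\infty\sup_{k\le1/\delta}\delta^2k^3e^{-ckz}\,dz\lesssim1.
\]
Put $\kappa=(N\ln(HN))^{-1/2}$. Again by (\ref{1c}),
\[
\sum_{\kappa\le|k|\le1/\delta}\langle|b_k|^2\rangle\lesssim\int_0^\infty\sup_{\kappa\le k\le1/\delta}ke^{-ckz}\,dz\lesssim1+\ln\frac1{\kappa\delta}.
\]
By (\ref{1a}) every mode contributes a nonnegative amount to $I$, and
\[
\sum_{|k|<\kappa}\langle|b_k|^2\rangle\le4\kappa^2I\lesssim A+1,
\]
where we used (\ref{I}). Altogether $A^2\lesssim1+A+\ln N+\ln\ln(HN)$. With (\ref{NA}) this gives $N^6\lesssim\ln\ln H$.\qed

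\subsection{Theorem \ref{T1}: the lower bound}

Let $(w,\theta)$ be the sum of the pairs from Lemmas \ref{L2}, \ref{L3} and \ref{L4}. The first two have disjoint frequencies and are even, while the third is odd. So their fluxes and Dirichlet integrals add, and $\langle w\theta\rangle=f^\star+\lambda h+e$. On $[0,H/2]$ define $\bar T$ by
\[
\bar T(0)=1,\qquad\bar T'=\langle w\theta\rangle-N=-N\varphi(Nz)+\lambda h+e,
\]
and put $T=\bar T+\theta$. Then (F) holds.

We now choose $\lambda$ and $\alpha$. The quantity
\[
\bar T(H/2)-\tfrac12=\lambda\int_0^{H/2}h\,dz+o(1),\qquad\tfrac14\le\int_0^{H/2}h\,dz\le\tfrac38,
\]
has the sign of $\lambda$ at $\lambda=\pm\frac1{10}$. The quantity $\int_0^{H/2}\langle|\nabla T|^2\rangle dz-N/2$ is positive at $\alpha=\sqrt N$. At $\alpha=0$ it is negative, because we may assume that the first two pairs are both $\frac1{100}$-small, and then it is at most
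\[
\big(\tfrac25+16\cdot10^{-4}-\tfrac12+o(1)\big)N.
\]
By the Poincar\'e--Miranda theorem, the two quantities have a common zero.

For these parameters extend $w$ and $\theta$ evenly across $z=H/2$, and extend $\bar T$ by $\bar T(H-z)=1-\bar T(z)$. Near $H/2$ the fields $w,\theta$ do not depend on $z$ and $\bar T$ is affine, so the extension is smooth. It satisfies (S), (F) and (D).

For $z\le\frac1{8N}$ we have $T=1-Nz$. For $\frac1{8N}\le z\le H/2$ we have $\frac25\le\bar T\le\frac78$ and $|\theta|\le\frac18$. This and the reflection give (M). Finally $N\sim K^{1/6}\sim(\ln\ln H)^{1/6}$.\qed

\subsection{Theorem \ref{T2}}

We work in the variables of height $H$. A steady solution satisfies (M), (F) and (D) at every $\Pr$, and $\int\langle|\nabla u|^2\rangle dz=\int\langle wT\rangle dz\le HN$. The stream function, $u=(-\partial_z\psi,\partial_y\psi)$, solves
\[
\Delta^2\psi=-\partial_yT+\nabla^2:Q,\qquad|Q|\lesssim\Pr^{-1}|u|^2.
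\]
By Hardy's inequality, $\Gamma:=\int_0^H\langle|Q|\rangle z^{-2}dz\lesssim HN/\Pr$.

Choose $\delta$ between $\frac12(1+\Gamma)^{-1/3}$ and $(1+\Gamma)^{-1/3}$ with $L/\delta$ rational, and take $\delta$ as the unit of length, leaving the values of $\psi$ and $T$ unchanged. The temperature equation keeps its form. The buoyancy and $\Gamma$ are multiplied by $\delta^3$, so Lemma \ref{L5} applies. The flux becomes $N'=\delta N$. It suffices to prove $N'\lesssim1$, since then $N^3\lesssim1+HN/\Pr$, which gives $N\lesssim1+(H/\Pr)^{1/2}$.

Passing to a multiple of the period, we may assume that $L$ is an integer so large that Lemma \ref{L6} applies. Let $\phi$ be periodic and Lipschitz, with $\phi=1$ at $z=0$ and $\phi=0$ for $z\ge2$. Testing the temperature equation gives $N'L=\int\nabla\phi\cdot\nabla T-\int Tu\cdot\nabla\phi$. By (D) and (M),
\begin{equation}\label{test}
N'L\le\int|\nabla\phi|^2+2\int|u\cdot\nabla\phi|.
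\end{equation}
We construct $\phi$ with $|\nabla\phi|\lesssim1$ and $\int|u^\sharp\cdot\nabla\phi|\lesssim L$, where $u^\sharp=(-\partial_z\psi^\sharp,\partial_y\psi^\sharp)$. In view of (\ref{test}) and Lemma \ref{L5}(a), this completes the proof.

\emph{Blocks.} Give the cell $[n,n+1]$ the weight $\nu_n=\int_n^{n+1}(|\widetilde V'|+\mu+C_1)\,dy$. The weights in one period sum to $O(L)$. Starting at $n=0$, put $m=|\widetilde V(n)|$, and let $n'\le L$ be maximal with
\[
\nu_n+\dots+\nu_{n'-1}\le m/100.
\]
Call $[n,n']$ a run; it may reduce to a point. The run, together with the next cell if $n'<L$, is a block. Start the next block where this one ends, until $L$ is reached.

Let $\bar\nu$ be the weight of a block. Then $m\le100\bar\nu$, except possibly for the last block, where $m\lesssim L$. Hence
\begin{equation}\label{blocks}
\sum_{\rm blocks}(m+\bar\nu)\lesssim L.
\end{equation}
By Lemma \ref{L6} and Lemma \ref{L5}(b), $|u^\sharp|\lesssim m+\bar\nu$ above a block for $z\le2$.

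\emph{The test function.} On a run of positive length, $C_1\le m/100$, and so $|V-\widetilde V(n)|\le m/10$. Thus $|u^\sharp|\lesssim m$ above the run for $z\le2$. Moreover there is $z_*\in\{1,2\}$ with $|\psi^\sharp(y,z_*)|\ge m/2$ along the whole run. Above the run set
\[
\phi_*=\big(1-2|\psi^\sharp|/m\big)_+\quad\mbox{for }z\le z_*,\qquad\phi_*=0\quad\mbox{for }z\ge z_*.
\]
This function is Lipschitz, with $|\nabla\phi_*|\lesssim1$ and $u^\sharp\cdot\nabla\phi_*=0$.

Let $\phi_0=(1-z)_+$. Put $\phi=\phi_0$ outside the runs and $\phi=\phi_0+\zeta(y)(\phi_*-\phi_0)$ above a run, where $\zeta=\min\{1,y-n,n'-y\}$. Then $|\nabla\phi|\lesssim1$, and $u^\sharp\cdot\nabla\phi$ vanishes above all but three cells of each block. So (\ref{blocks}) gives $\int|u^\sharp\cdot\nabla\phi|\lesssim L$.\qed

\section{Proofs of lemmas}\label{S4}

\subsection{One Fourier mode: proof of Lemma \ref{L1}}

We may take $W$ real. With $v=W/z$, integration by parts gives
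\[
k^2\int_0^H\frac{W\Theta}z\,dz=v'(0)^2+\int_0^Hz\big((v'')^2+2k^2(v')^2+k^4v^2\big)dz.
\]
Since $v'(0)=W''(0)/2$, this proves (\ref{1a}).

For (\ref{1b}), test the equation with $e^{-c\gamma z}W$. The terms in which a derivative falls on the weight are at most $Cc$ times the left-hand side of (\ref{1b}). They are absorbed if $c$ is small.

Let $M^2$ be the right-hand side of (\ref{1c}). By (\ref{1b}) and the equation,
\[
\int_0^{\min\{1/k,H\}}\big(|W''|^2+k^{-4}|W''''|^2\big)dz\lesssim M^2/k.
\]
If $kH\ge1$, (\ref{1c}) follows by interpolation on $(0,1/k)$. If $kH<1$, Rolle's theorem gives zeros of $W''$ and $W'''$ in $(0,H)$, and we integrate from these zeros.\qed

\subsection{The boundary layer: proof of Lemma \ref{L2}}

Let $\Omega(\zeta)=\omega(\zeta)\,\zeta\sinh\zeta$. The function $\Theta_0=(\partial_\zeta^2-1)^2\Omega$ is supported in $[1,2]$. Put
\[
w_1=\eta\sum_{j<K}k_j^{-2}\Omega(k_jz)\cos k_jy,\qquad\theta_1=\eta\sum_{j<K}\Theta_0(k_jz)\cos k_jy.
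\]
The terms of $\theta_1$ have disjoint supports inside $[\sqrt Z,2Z]$. So this is a $C\eta$-small pair, and $|\langle w_1\theta_1\rangle|\lesssim\eta^2z^2$. For $z\le2K$ we have
\[
\theta_1=0,\qquad w_1=\eta z^2\big(\Sigma+O(K^2/Z)\big).
\]
Here and below, each estimate remains true after applying $z\partial_z$.

Let $\beta=\langle B\Sigma\rangle\ge\frac38\sqrt K$. Let $X_0$ vanish near $z=0$ and solve
\[
X_0''''=\frac{f^\star}{\eta\beta z^2}.
\]
The right-hand side vanishes for $z\le\frac1{8N}$. It is $\lesssim\eta(Nz)^{-2}$, because $N^3=\eta^2\sqrt K$. Hence $|X_0^{(i)}|\lesssim\eta z^{3-i}/N$ for $0\le i\le3$. With $X=\omega(z/K)X_0$, put
\[
w_2=-XB'',\qquad\theta_2=X''''B+2X''B''+XB''''.
\]
This is a $C\eta$-small pair supported in $z\le2K$, because $|B^{(i)}|\lesssim Z^{-i/2}$ and $K\lesssim\ln Z$. It satisfies
\[
|w_2|\lesssim\eta z^3/Z,\qquad\theta_2=X''''B+O(\eta K/Z).
\]

We take $(w,\theta)=(w_1+w_2,\theta_1+\theta_2)$. For $z\le K$ the leading term of the flux is $\eta z^2X_0''''\beta=f^\star$. Since $|\Sigma|\le K$, all other terms are $O(\eta^2z^2K^2/Z)$. For $K\le z\le2K$ we have $|w|\lesssim\eta Kz^2$ and $|\theta|\lesssim\eta/K$. For $z\ge2K$ only $\langle w_1\theta_1\rangle$ remains. Finally $f^\star=N\le\eta^2z^2$ for $z\ge K$. This proves the bound on $r$.\qed

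\subsection{The chain of long waves: proof of Lemma \ref{L3}}

\emph{One wave.} Use the variable $s=\ln(z/Z)$. For a function $a(s)$ we have $(\partial_z^2-l^2)^2(z^2a)=z^{-2}P_la$, where
\begin{gather*}
P_l=P-2(lz)^2(\partial_s+2)(\partial_s+1)+(lz)^4,\\
P=(\partial_s+2)(\partial_s+1)\partial_s(\partial_s-1).
\end{gather*}
Therefore
\begin{equation}\label{wave}
w=\sqrt2\,Zlz^2a\cos ly,\qquad\theta=\sqrt2\,\frac Z{lz^2}(P_la)\cos ly
\end{equation}
solve $\Delta^2w=-\partial_y^2\theta$, with flux $Z^2aP_la$. For small $l$ the flux hardly depends on $l$, while $\theta$ grows like $1/l$. We therefore distribute one profile $a$ over many wavenumbers.

\emph{The partition.} Let $s_0$ be a large constant and $s_n=1.1^ns_0$. Choose smooth $\chi_n\ge0$ with $\sum_{n\ge0}\chi_n^2=1$ and $|\chi_n^{(i)}|\lesssim_is^{-i}$ for $s\ge s_0$. We require that $\chi_0$ be supported in $(-\infty,s_1]$, and $\chi_n$ in $[s_{n-1},s_{n+1}]$ for $n\ge1$. Implicit constants do not depend on $s_0$.

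Choose $l_n$ between $Z^{-1}e^{-s_{n+2}}$ and twice this number. These wavenumbers are distinct and smaller than $1/Z$. Only those $n$ for which $\chi_n$ is not zero on $\{s\le S\}$ will occur in the pair. For them $1/l_n\le ZH^{2/3}\ll L$, so we may take $l_n\in\frac{2\pi}L\mathbb N$. Since $1.1^3<\frac32$,
\begin{equation}\label{reach}
l_nz\le2e^{-s/10},\qquad\frac Z{l_nz^2}\le e^{-s/2}\qquad\mbox{on }{\rm supp}\,\chi_n\cap\{s\ge s_0\}.
\end{equation}

Write
\[
\sum_n\chi_nP_{l_n}(\chi_na)=Pa+Ra.
\]
In the Leibniz rule for $P$, the terms with exactly one derivative on $\chi_n$ cancel, because $\sum\chi_n\chi_n'=0$. So $R$ has order two. Its coefficients are $O(s^{-2})$ for $s\ge s_0$, by (\ref{reach}). For $s\le s_0$ they are $O((l_0z)^2)=O(e^{2(s-s_2)})$. Their $L^1(\R)$ norms are thus $O(1/s_0)$, and they are bounded together with all derivatives.

\emph{The profile.} Let $\rho(s)=1-\omega(s/\sqrt S)$ and $g=Z^{-2}(1-\rho^2)r$. By Lemma \ref{L2} and $Z^2\ge S$,
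\[
\|g\|_{L^1(ds)}+\|g\|_{L^\infty}\lesssim\eta^2+N/\sqrt S.
\]
The operator $P$ has the fundamental solution
\[
E(s)=-\tfrac16e^s\quad(s<0),\qquad E(s)=-\tfrac12+\tfrac12e^{-s}-\tfrac16e^{-2s}\quad(s>0),
\]
which is bounded together with three derivatives. For $s_0$ large and $\eta$ small, the map
\[
a\mapsto1+E*(g/a-Ra)
\]
is therefore a contraction of the ball $\|a-1\|_{C^2(\R)}\le\frac12$. Its fixed point is smooth, has bounded third derivative, and solves
\begin{equation}\label{profile}
Z^2a\,(P+R)a=(1-\rho^2)r.
\end{equation}
Differentiating (\ref{profile}) shows that all derivatives of $a$ are bounded for $s\ge1$, where $r=N$.

Let $\tilde a=\omega(2s/S)a$. Our pair is the sum of the waves (\ref{wave}) with wavenumbers $l_n$ and profiles $\chi_n\tilde a$. It is supported in $z\le Z\sqrt H\le H/8$. For $z\le\frac1{8N}$ only $n=0$ occurs, and $P_{l_0}a=0$. There $\theta=0$, and $z^2a$ is an $O(z^2)$ solution of an equation with constant coefficients. So the pair is smooth up to the plate and satisfies the boundary conditions.

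\emph{Smallness.} For $s\le s_0$, (\ref{profile}) shows that the amplitude of $\theta$ is $\sqrt2\,r/(aZl_0z^2)$. By Lemma \ref{L2}, $|\theta|+z|\nabla\theta|\lesssim e^{s_2}\eta^2$ there. For $s\ge s_0$ at most two waves are present at each height, and (\ref{reach}) gives $|\theta|+z|\nabla\theta|\lesssim e^{-s_0/2}$. Fixing first $s_0$ and then $\eta$ makes the pair $\frac1{100}$-small.

\emph{The remaining flux.} The flux of the pair is $Z^2\tilde a(P+R)\tilde a$. For $s\le S/2$, (\ref{profile}) gives $q=\rho^2r=\rho^2N$. For $s\ge S/2$ we have $(P+R)a=0$, so every term of the flux contains a derivative of the cutoff. Hence the flux and its $s$-derivatives are $O(Z^2/S)=O(1)$, and $q=N+O(1)\ge N/2$. The claims on $q$ follow.\qed

\subsection{The bulk: proof of Lemma \ref{L4}}

For $\kappa>0$ and an amplitude $Y(z)$, the fields
\begin{equation}\label{cell}
w=\sqrt2\,\kappa^{-1}Y\sin\kappa y,\qquad\theta=\sqrt2\,\kappa\,(1-\kappa^{-2}\partial_z^2)^2Y\,\sin\kappa y
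\end{equation}
solve $\Delta^2w=-\partial_y^2\theta$, with flux $Y(1-\kappa^{-2}\partial_z^2)^2Y$.

Let $n_*$ be the last index with $Ze^{s_{n_*}}\le H/4$. Keep $\chi_n$ for $n<n_*$, and replace $\chi_{n_*}$ by $(\sum_{n\ge n_*}\chi_n^2)^{1/2}$, which equals $1$ for $s\ge s_{n_*}$. For $n\le n_*$ take
\[
Y_n=\chi_n\sqrt{q+\lambda h},\qquad\kappa_n\in\tfrac{2\pi}L\mathbb N,\qquad e^{-s_n/3}\le\kappa_n\le2e^{-s_n/3}.
\]
The $\kappa_n$ are distinct. We have $|\partial_z^iY_n|\lesssim\sqrt Nz^{-i}$, and $Y_n=0$ for $z\le Ze^{\sqrt S}$. On the support of $Y_n$ in $\{z\le H/2\}$ we have $s_{n-1}\le s\le s_{n+1}+\ln2$, and therefore
\[
z^{-0.4}\le\kappa_n\lesssim(z/Z)^{-0.3}.
\]
The sum of the corresponding fields (\ref{cell}) thus satisfies
\[
\langle w\theta\rangle=q+\lambda h+O(Nz^{-1.2}),\quad|\theta|\lesssim\sqrt N(z/Z)^{-0.3},\quad|\nabla\theta|^2\lesssim N(z/Z)^{-1.2}.
\]
The flux error and $\theta$ are supported in $z\ge Ze^{\sqrt S}$. So $\sup|\theta|$, the Dirichlet integral, and the $L^1$ and $L^\infty$ norms of the error are all $O(NZe^{-\sqrt S/5})=o(1)$.

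Finally add one field (\ref{cell}) with $\kappa\in[H,2H]\cap\frac{2\pi}L\mathbb N$ and $Y=\alpha\kappa^{-2}Y_*$. Here $Y_*$ is a fixed smooth function supported in $(1,2)$ with $\int Y_*^2=1$. Its temperature is $O(\sqrt N/H)$, its flux is $O(N/H^4)$, and its Dirichlet integral is $\alpha^2(1+o(1))$.\qed

\subsection{The stream function near the plate: proof of Lemma \ref{L5}}

Let $G(x,x')$ be the Green's function of $\Delta^2$ on the strip $\R\times(0,H)$ with clamped boundary conditions. With $\ell=|x-x'|$,
\begin{equation}\label{green}
|\nabla_x^i\nabla_{x'}^jG|\lesssim\ell^{2-i-j}e^{-c\ell/H}\qquad\mbox{for }i,j\ge1,\ i+j\ge3.
\end{equation}
We recall the standard argument. By the energy estimate, the operator with kernel $\nabla_x^2\nabla_{x'}^2G$ is bounded on $L^2$, also with weights $e^{\pm cy/H}$. Off the diagonal, $G$ is biharmonic and clamped in each variable. Interior and boundary estimates \cite{ADN} on balls of radius $\min\{\ell,H\}/8$ then give (\ref{green}) for $i,j\ge2$. The other cases follow by integrating along the horizontal ray that leads from one point away from the other.

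Let $\psi_F$ be the potential of $\partial_yF$. Let $\psi^\flat$ and $\psi_Q$ be the potentials of $\nabla^2:(Q1_{z<4})$ and $\nabla^2:(Q1_{z>4})$. By uniqueness, $\psi-\psi_F-\psi^\flat-\psi_Q$ is a multiple of $z^2(3H-2z)$, which we include in $\psi_F$. Set $\psi^\sharp=\psi_F+\psi_Q$.

\emph{The part $\psi^\flat$.} For $z\le2$ and $z'<4$ we have $|\nabla_x\nabla_{x'}^2G|\lesssim\min\{\ell^{-1},\ell^{-2}\}$. For $\ell\ge8$ this comes from integrating $\nabla_x^2\nabla_{x'}^2G$ upwards from the plate. This kernel is integrable over $z\le2$, and $\int_0^4\langle|Q|\rangle dz\le16$. This gives (a).

\emph{The part $\psi_Q$.} By (\ref{green}), for $z\le2$,
\[
|\nabla^3\psi_Q|\le\mu(y):=C\int_{z'>4}\frac{|Q(x')|}{(|y-y'|+z')^3}\,dx'.
\]
We have $\int_0^L\mu\lesssim L\int\langle|Q|\rangle z^{-2}dz\le L$, and $\mu$ varies by a bounded factor on unit intervals. Because $\psi_Q$ is clamped at $z=0$, $|\partial_y\psi_Q|\lesssim\mu$ for $z\le2$. For the same reason, above a unit interval $\psi_Q$ is a multiple of $z^2$ up to an error $O(\mu)$ in $C^1$.

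\emph{The part $\psi_F$.} Let $J$ be an interval with centre $y_0$ and $|J|\ge1$. Sources within distance $8|J|$ of $(y_0,0)$ contribute $O(|J|)$ to $\nabla^2\psi_F$, by (\ref{green}) with $(i,j)=(2,1)$. The other sources contribute a function whose fourth derivatives are $O(1/|J|)$ within distance $4|J|$ of $(y_0,0)$, by (\ref{green}) with $(i,j)=(4,1)$. Subtract the cubic Taylor polynomial of that function at $(y_0,0)$. Because of the boundary conditions, we obtain a polynomial $p=z^2(c_1+c_2y+c_3z)$ with
\[
|\nabla^2(\psi_F-p)|\lesssim|J|\quad\mbox{on }J\times[0,2].
\]
Integrating from the plate gives the same bound for $\psi_F-p$ and its gradient.

This proves (c), with $V_1$ and $V_2$ the traces of $\psi_F$ and $\psi_Q$, after enlarging $\mu$ by a constant factor. If $|J|=1$, then $\psi^\sharp$ is a polynomial of the form $p$ up to an error $O(1+\int_J\mu)$ in $C^1$. The values of such a polynomial on $J\times\{1,2\}$ control its gradient on $J\times[0,2]$. This proves (b).\qed

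\subsection{Approximation of bounded variation: proof of Lemma \ref{L6}}

Put $\varrho(y)=1+|V(y)|$. On the circle $\R/L\mathbb Z$ choose points $y_1,y_2,\dots$ successively. Each $y_i$ minimizes $\varrho$ among those $y$ for which $(y-\varrho(y),y+\varrho(y))$ is disjoint from the intervals already chosen. The process stops because $\varrho\ge1$. Any $y$ was still a candidate when the first interval meeting its own was chosen. Hence
\begin{equation}\label{vitali}
\sum_i\varrho(y_i)\le L/2,\qquad{\rm dist}(y,\{y_i\})\le2\varrho(y)\quad\mbox{for all }y.
\end{equation}

Let $J$ be a gap between neighbouring chosen points, so that $|J|\ge2$. Starting from $J$, bisect a subinterval $I$ as long as $|I|>\max\{2,\vartheta\,{\rm dist}(I,\partial J)\}$, where $\vartheta>0$ is a small constant. By (\ref{vitali}), the final intervals satisfy
\[
1\le|I|\le2+2\vartheta\varrho(y)\quad\mbox{for }y\in I.
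\]
There are $O(1/\vartheta)$ of them in each generation, since each lies within $C|I|/\vartheta$ of $\partial J$.

Let $\widetilde V_1$ be the piecewise linear interpolant of $V_1$ on the final intervals, and put $\widetilde V=\widetilde V_1+V_2$. By Lemma \ref{L5}(c), $|V-\widetilde V|\lesssim|I|$ on $I$. Fixing $\vartheta$ small gives the first claim.

Again by (c), the slope of the chord of $V_1$ changes by $O(1)$ at each bisection. If $J=[y_-,y_+]$, it follows that
\begin{align*}
\int_J|\widetilde V_1'|\,dy&\le|V_1(y_+)-V_1(y_-)|+C|J|\sum_{n\ge1}n2^{-n}\\
&\le\varrho(y_+)+\varrho(y_-)+\int_J\mu\,dy+C|J|.
\end{align*}
Summing over the gaps, and using (\ref{vitali}) and $\int_0^L\mu\lesssim L$, gives the second claim.\qed

\section{Appendix: notations}

We write $a\lesssim b$ or $a=O(b)$ for $|a|\le Cb$, where $C$ is independent of $H$, $L$, $\Pr$ and the solution. A subscript indicates a further dependence of $C$. The relation $a\sim b$ means $a\lesssim b\lesssim a$. A statement holds for $H\gg1$ if it holds for all $H$ above a universal constant, and $o(\cdot)$ refers to $H\to\infty$. The horizontal Laplacian is $\Delta_y$, and $\nabla^2:Q=\sum_{i,j}\partial_i\partial_jQ_{ij}$.

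\end{document}
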